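\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\naturals}{\mathbb N}
\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}

\title[Discrete Painlev\'e hierarchies and continued fractions]{Discrete
  Painlev\'e hierarchies and continued fractions: uniqueness of positive
  solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Freud's equations have exactly one positive solution for
every confining polynomial potential and every nonnegative shift of the
index, and that a negative shift may destroy uniqueness. Existence and
uniqueness also hold throughout the first and second discrete Painlev\'e
hierarchies. No convexity is needed: a continued fraction turns the
problem into a mean-field equation for a measure. Using multicontinued
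fractions, we obtain the analogous result for the unshifted string
equations of constellations.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

\citet{Freud} showed that the recurrence coefficients of the polynomials
orthogonal for a weight $e^{-V}$ obey nonlinear recurrences. These are now
also known as discrete Painlev\'e equations, or as string equations of
matrix models, see \citet{VanAsscheBook}. For $V=x^4/4$ the recurrence is
$a_n(a_{n-1}+a_n+a_{n+1})=n$ with $a_0=0$. Among its one-parameter family
of solutions only one is positive, by a theorem of \citet{LewQuarles} and
\citet{Nevai}. How general is this phenomenon?

Two kinds of answers are available. Monotonicity and convexity arguments
allow quite general right-hand sides, but they need sign or size
conditions on the coefficients \citep{Magnus,ANSV}. When the right-hand
side is exactly $n$, one may instead try to recover the weight from the
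positive solution, an idea used by \citet{LasicLatimer} and
\citet{VanAssche24} and related to the characterizations of
\citet{BLN}. This gives in particular a proof of the theorem of
\citet{DuitsHolcomb} on the second discrete Painlev\'e equation.

Here we allow an arbitrary confining polynomial potential together with
the right-hand side $n+c$. For $c=0$ our argument for Freud's equations
follows the second approach. For $c\neq0$ the weight is not explicit, and
the relations between its moments are nonlinear. We show that for $c>0$
they force it to be the equilibrium measure of a log-gas at high
temperature, an object studied by \citet{ABG}, \citet{HardyLambert} and
\citet{GuionnetMemin}. Uniqueness follows, however many wells the potential
has, and it fails for small negative $c$. We also treat, for $c=0$, the
recurrences attached to $p$-constellations, whose simplest instance was
solved by \citet{CDHM}. Precise statements and a plan of the proofs are
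given in Section~\ref{sec:main}.

\section{Definitions and main results}
\label{sec:main}

A \emph{Motzkin path} moves on $\naturals$ by steps $+1$, $0$ and $-1$.
Given real sequences $(a_n)_{n\geq1}$ and $(b_n)_{n\geq0}$, these steps
receive the respective weights $1$, $b_n$ and $a_n$ when they start at
height $n$. Let $[x^k]_{i,j}$ be the total weight of the paths of length
$k$ from $i$ to $j$, and extend this notation linearly to polynomials.

A \emph{potential} is a real polynomial $V$ of even degree at least $2$
with positive leading coefficient. For $c\in\reals$, \emph{Freud's
equations} with shift $c$ are
\begin{equation}
  \label{eq:freud}
  [V']_{n,n}=0\quad(n\geq0),\qquad [V']_{n,n-1}=n+c\quad(n\geq1).
  \tag{F}
\end{equation}
A solution is \emph{positive} if $a_n>0$ for all $n\geq1$.

\begin{thm}\label{thm:freud}
  For every potential $V$ and every $c\geq0$, the system \eqref{eq:freud}
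  has exactly one positive solution.
\end{thm}

When $V$ is even we may set $b_n=0$ and add a term depending on the parity
of $n$. This gives the \emph{first discrete Painlev\'e hierarchy}
\begin{equation}
  \label{eq:dp1}
  [V']_{n,n-1}=n+c+\gamma\,\mathbf 1_{n\text{ odd}}\qquad(n\geq1).
  \tag{I}
\end{equation}
For instance, with $a_0=a_{-1}=0$, we have
\begin{equation*}
  \begin{split}
    [x^3]_{n,n-1}&=a_n(a_{n-1}+a_n+a_{n+1}),\\
    [x^5]_{n,n-1}&=a_n\big((a_{n-1}+a_n+a_{n+1})^2-a_{n-1}a_{n+1}
    +a_{n-2}a_{n-1}+a_{n+1}a_{n+2}\big).
  \end{split}
\end{equation*}

\begin{thm}\label{thm:dp1}
  For every even potential $V$, every $c\geq0$ and every $\gamma>-1$, the
  system \eqref{eq:dp1} has exactly one positive solution.
\end{thm}

There is a companion on the circle $\reals/2\pi\integers$. Given a sequence
$(u_n)_{n\geq1}$ in $(-1,1)$, set
\[
  \Phi_0=1,\qquad \Phi_{n+1}(w)=w\Phi_n(w)+u_{n+1}w^n\Phi_n(1/w).
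\]
By Verblunsky's theorem \citep{Simon}, such sequences are in bijection with
the even probability measures $\mu$ with infinite support on the circle,
the $\Phi_n(e^{ix})$ being orthogonal for $\mu$. Let $h_n$ be their squared
norms. For a real even trigonometric polynomial $V$, the \emph{second
discrete Painlev\'e hierarchy} \citep{PeriwalShevitz} may be written
\begin{equation}
  \label{eq:dp2}
  \frac{i}{h_n}\int V'(x)\,e^{-inx}\Phi_n(e^{ix})^2\,d\mu(x)=(n+c)u_n
  \qquad(n\geq1).
  \tag{II}
\end{equation}
For $V=2t\cos x$ it reads $t(1-u_n^2)(u_{n-1}+u_{n+1})=(n+c)u_n$, with
$u_0=1$.

\begin{thm}\label{thm:dp2}
  For every such $V$ and every $c\geq0$, the system \eqref{eq:dp2} has
  exactly one solution with values in $(-1,1)$.
\end{thm}

The three solutions have a common description. Put $\gamma=0$ in cases
\eqref{eq:freud} and \eqref{eq:dp2}. Let $d(x,y)$ stand for $|x-y|$ on the
line and for $|2\sin\frac{x-y}2|$ on the circle, and consider the
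\emph{mean-field equation} for a probability density $\rho$:
\begin{equation}
  \label{eq:mf}
  \rho(x)=\frac1Z\,|x|^\gamma e^{-V(x)+2cU_\rho(x)},\qquad
  U_\rho(x):=\int\log d(x,y)\,\rho(y)\,dy,
\end{equation}
where $Z$ is a normalizing constant. We show in Sections~\ref{sec:loop}
and~\ref{sec:riccati} that each solution consists of the recurrence
coefficients of $\rho$. Thus, on the line, $a_n=H_nH_{n-2}/H_{n-1}^2$ where
$H_n=\det_{0\leq i,j\leq n}\int x^{i+j}\rho$ and $H_{-1}=1$. The threshold
$c=0$ in Theorem~\ref{thm:freud} cannot be lowered, as we prove in
Section~\ref{sec:well}.

\begin{prop}\label{prop:well}
  Let $-1/2<c<0$ and $V=(x^2-R^2)^2/R^2$. For $R$ large enough,
  \eqref{eq:freud} has at least two positive solutions.
\end{prop}

Our last result concerns \emph{$p$-paths}, $p\geq3$. They move on
$\naturals$ by rises $+(p-1)$, of weight $1$, and by falls $-1$, of weight
$v_i$ when they start at height $i$. Let $X^k_{i,j}$ be the total weight of
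the $p$-paths of length $k$ from $i$ to $j$, and consider the system
\begin{equation}
  \label{eq:const}
  v_i\Big(1+\sum_{k=1}^{D}g_k\,X^{kp-1}_{i-1,i}\Big)=z_i\qquad(i\geq1).
  \tag{C}
\end{equation}
For $z_i=1$ this is the recurrence satisfied by the distance-dependent
generating functions of planar $p$-constellations \citep{BDG}. For $z_i=i$
it is the corresponding string equation. The case $p=3$, $D=1$, namely
$v_i(1+g_1(v_{i-1}+v_{i+1}))=i$, is up to scaling the one of \citet{CDHM}.

\begin{thm}\label{thm:const}
  Let $g_1,\ldots,g_D$ be real numbers with $g_D>0$. Let $z_0=0$,
  $z_1,\ldots,z_{p-1}>0$ and $z_{i+p}=z_i+p$ for all $i\geq 0$. Then
  \eqref{eq:const} has exactly one solution with $v_i>0$ for all
  $i\geq 1$.
\end{thm}

It is established in Section~\ref{sec:const}.

\section{Continued fractions and loop equations}
\label{sec:loop}

Assume $a_n>0$ for all $n\geq 1$, and define monic polynomials by
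$P_{-1}=0$, $P_0=1$ and $xP_n=P_{n+1}+b_nP_n+a_nP_{n-1}$. By Favard's
theorem they are orthogonal for a probability measure $\mu$. Its moments
are the $[x^k]_{0,0}$, generated by the Jacobi continued fraction with
coefficients $a_n,b_n$. Conversely, any probability measure with finite
moments and infinite support arises in this way. In case \eqref{eq:dp1} we
take $\mu$ even. Setting $h_n=\int P_n^2\,d\mu$, the relation
$fP_i=\sum_j[f]_{i,j}P_j$ gives
\begin{equation}
  \label{eq:entries}
  \int V'P_iP_j\,d\mu=[V']_{i,j}\,h_j .
\end{equation}

Let $k(x)=1/x$ on the line and $k(x)=\frac12\cot\frac x2$ on the circle. The
\emph{loop equation} for a function $f$ is
\begin{equation}
  \label{eq:loop}
  \begin{split}
  \int V'f\,d\mu={}&\int f'\,d\mu+\gamma\int\frac{f(x)-f(-x)}{2x}\,d\mu(x)\\
  &+c\iint(f(x)-f(y))\,k(x-y)\,d\mu(x)\,d\mu(y).
  \end{split}
\end{equation}
In cases \eqref{eq:dp1} and \eqref{eq:dp2}, both sides vanish when $f$ is
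even.

\begin{prop}\label{prop:loop}
  Let $c\in\reals$. Each of the systems \eqref{eq:freud}, \eqref{eq:dp1},
  \eqref{eq:dp2} is equivalent to the validity of \eqref{eq:loop} for all
  polynomials $f$ (trigonometric polynomials on the circle).
\end{prop}

\begin{proof}
  On the line, the products $f=P_nP_j$ with $j\in\{n-1,n\}$, $j\geq 0$,
  form a basis. Let us evaluate the three integrals on the right of
  \eqref{eq:loop}.

  The first is $nh_{n-1}$ for $j=n-1$ and $0$ for $j=n$. The second occurs
  only in case \eqref{eq:dp1} with $j=n-1$. It is then
  $\int x^{-1}P_nP_{n-1}\,d\mu=h_{n-1}\mathbf 1_{n\text{ odd}}$. For the
  third, write
  \[
    \frac{f(x)-f(y)}{x-y}=\frac{P_n(x)-P_n(y)}{x-y}\,P_j(x)
    +P_n(y)\,\frac{P_j(x)-P_j(y)}{x-y}.
  \]
  The last term integrates to $0$ in $y$. The first quotient on the right
  is monic of degree $n-1$ in $x$, so the result is $h_{n-1}$ for $j=n-1$
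  and $0$ for $j=n$. Comparing with \eqref{eq:entries} proves the claim on
  the line.

  On the circle put $w=e^{ix}$, $A=\Phi_n(w)$, $B=w^{-n}\Phi_n(w)$ and
  $f=AB$, with $n\geq1$. The coefficient of $w^n$ in $f(x)-f(-x)$ is
  $1-u_n^2\neq0$, so it suffices to test \eqref{eq:loop} on these
  functions. By orthogonality, for $0\leq j\leq n$,
  \[
    \int w^jB\,d\mu=h_n\delta_{j,0},\qquad
    \int w^{-j}A\,d\mu=h_n\delta_{j,n}.
  \]
  Since $if'=nAB-2w\Phi_n'(w)B$, we get $i\int f'\,d\mu=nu_nh_n$. Next set
  \[
    \Lambda g(w)=\int(g(w)-g(w'))\,\frac{w+w'}{w-w'}\,d\mu(w').
  \]
  We have $ik(x-y)=-\frac12\frac{w+w'}{w-w'}$ for $w'=e^{iy}$. Hence $i$
  times the double integral in \eqref{eq:loop} equals
  $-\frac12\int(B\Lambda A+A\Lambda B)\,d\mu$. Now $\Lambda A$ is a
  polynomial of degree $n$ in $w$ with constant term $-u_n$, and
  $\Lambda B$ is a polynomial of degree at most $n$ in $1/w$ in which
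  $w^{-n}$ has coefficient $-u_n$. This contribution is therefore $u_nh_n$,
  and \eqref{eq:loop} becomes \eqref{eq:dp2}.
\end{proof}

\section{Loop equations, Riccati equations, and the mean field}
\label{sec:riccati}

We now prove Theorems~\ref{thm:freud}, \ref{thm:dp1} and~\ref{thm:dp2}. Let
$\langle x\rangle=1+|x|$ on the line and $\langle x\rangle=2$ on the circle,
so that $d(x,y)\leq\langle x\rangle\langle y\rangle$. Call a probability
density $\rho$ \emph{admissible} if $\int\rho\log\langle x\rangle<\infty$,
if $\rho\in L^s$ for some $s>1$, and if moreover it is even in cases
\eqref{eq:dp1} and \eqref{eq:dp2}. H\"older's inequality then gives
\begin{equation}
  \label{eq:logbound}
  \int|\log d(x,y)|\,\rho(y)\,dy\leq C+\log\langle x\rangle .
\end{equation}
In view of Proposition~\ref{prop:loop}, the theorems follow from the next
three propositions.

\begin{prop}\label{prop:necessary}
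  Let $c\geq0$. If the measure $\mu$ of Section~\ref{sec:loop} satisfies
  \eqref{eq:loop} for all polynomials, then it has an admissible density,
  which solves \eqref{eq:mf}.
\end{prop}

\begin{proof}
  We first extend \eqref{eq:loop} to $f(x)=k(z-x)$ for $\Im z>0$. On the
  circle it is enough to expand $f$ in its Fourier series. On the line let
  $m_{2n}=\int x^{2n}d\mu$ and take $f=x^{2n+1}$. We have
  $xV'(x)\geq\varepsilon x^2-C$ for some $\varepsilon>0$, and
  $\int|x|^jd\mu\int|x|^{2n-j}d\mu\leq m_{2n}$. Hence
  \[
    \varepsilon\,m_{2n+2}\leq\big(C+|\gamma|+(1+c)(2n+1)\big)\,m_{2n},
  \]
  and $\mu$ has Gaussian tails. By dominated convergence, \eqref{eq:loop}
  holds for $f=e^{-itx}$, and then for
  $f=(z-x)^{-1}=-i\int_0^\infty e^{it(z-x)}dt$.

  Let $m(z)=\int k(z-x)\,d\mu(x)$ and $u(z)=V'(z)-\gamma/z$. We have
  \[
    (k(z-x)-k(z-y))\,k(x-y)=k(z-x)k(z-y)+\epsilon,
  \]
  with $\epsilon=0$ on the line and $\epsilon=1/4$ on the circle. The loop
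  equation thus becomes the Riccati equation
  \begin{equation}
    \label{eq:riccati}
    m'=cm^2-um+Q,\qquad
    Q(z):=c\epsilon+\int(V'(z)-V'(x))\,k(z-x)\,d\mu(x).
  \end{equation}
  The function $Q$ is entire and real on $\reals$. It depends on unknown
  moments of $\mu$, but it will drop out.

  Let $\psi$ be a holomorphic function on the upper half-plane with
  \[
    |\psi(z)|=\exp\Big(-c\int\log d(z,y)\,d\mu(y)\Big),
  \]
  so that $\psi'=-cm\psi$. With $\varphi=m\psi$, equation
  \eqref{eq:riccati} is linearized:
  \[
    \psi'=-c\varphi,\qquad\varphi'=-u\varphi+Q\psi .
  \]
  Let $J=\reals$ if $\gamma=0$, and let $J$ be either open half-line
  otherwise. Then $\varphi$ and $\psi$ extend analytically across $J$, with
  no common zero.

  We claim that $\psi$ does not vanish on $J$. This is clear for $c=0$. For
  $c>0$, a zero $x_0$ would be simple, and $m=-\psi'/(c\psi)$ would have
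  residue $-1/c$ there. This is impossible, since
  $\lim_{y\downarrow0}iy\,m(x_0+iy)=\mu(\{x_0\})\geq0$. So $m$ extends
  continuously to $J$. By Stieltjes inversion, $\mu$ has on $J$ the density
  \[
    \rho=-\frac{\Im m}\pi=-\frac{\Im(\varphi\bar\psi)}{\pi|\psi|^2}.
  \]
  As $u$ and $Q$ are real on $J$, we have there
  $\Im(\varphi\bar\psi)'=-u\,\Im(\varphi\bar\psi)$, so the numerator is a
  multiple of $|x|^\gamma e^{-V}$. By monotone convergence, the formula for
  $|\psi|$ remains valid on $J$.

  For $\gamma=0$ this is \eqref{eq:mf}. For $\gamma\neq0$, the constants on
  the two half-lines agree by symmetry, and it remains to exclude an atom
  $\alpha=\mu(\{0\})$. Multiplying \eqref{eq:riccati} by $z^2$ and letting
  $z=iy\to0$ gives $\alpha(1+\gamma+c\alpha)=0$, whence $\alpha=0$.
  Finally, \eqref{eq:mf} shows that $\rho$ is bounded by a multiple of
  \[
    h(x):=|x|^\gamma\langle x\rangle^{2c}e^{-V(x)},
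  \]
  so it is admissible.
\end{proof}

\begin{prop}\label{prop:sufficient}
  Let $c\in\reals$. An admissible solution of \eqref{eq:mf} satisfies
  \eqref{eq:loop} for all polynomials. On the line it has Gaussian tails.
\end{prop}

\begin{proof}
  The decay follows from \eqref{eq:mf} and \eqref{eq:logbound}. By
  M.~Riesz's theorem on the Hilbert transform, $U_\rho$ is locally
  absolutely continuous, and $U_\rho'$ is the limit in $L^s$ of
  $\int_{d(x,y)>\eta}k(x-y)\rho(y)\,dy$ as $\eta\to0$. In case
  \eqref{eq:dp1} we may assume $f$ odd. Then $f\rho$ is bounded, integrable
  and absolutely continuous, with
  \[
    (f\rho)'=(f'+\gamma f/x-V'f+2cfU_\rho')\,\rho .
  \]
  This has integral zero. Symmetrizing before letting $\eta\to0$ shows that
  $2\int fU_\rho'\rho$ is the double integral in \eqref{eq:loop}.
\end{proof}

The last statement is usually obtained by minimizing the free energy of the
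log-gas \citep{HardyLambert,GuionnetMemin}. We include a short direct proof.

\begin{prop}\label{prop:mf}
  For $c\geq0$, equation \eqref{eq:mf} has exactly one admissible solution.
\end{prop}

\begin{proof}
  If $\rho_1,\rho_2$ are two solutions and $\tau=\rho_1-\rho_2$, then
  \[
    \int\tau\log\frac{\rho_1}{\rho_2}
    =2c\iint\log d(x,y)\,\tau(x)\tau(y)\,dx\,dy,
  \]
  the integrals converging absolutely by \eqref{eq:logbound}. The integrand
  on the left is nonnegative. The right side is nonpositive, because
  $\int\tau=0$,
  \[
    2\log d=\int_0^\infty\big(e^{-t}-e^{-td^2}\big)\frac{dt}t,
  \]
  and $e^{-td^2}$ is a positive definite kernel for a Euclidean distance
  $d$. Hence $\tau=0$.

  For existence, let $\mathcal T\rho$ be the right side of \eqref{eq:mf},
  and let $A=\exp(2c\int\rho\log\langle y\rangle)$. We have
  $e^{2cU_\rho(x)}\leq A\langle x\rangle^{2c}$. We also have
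  $\int_1^2\log d(x,y)\,dx\geq\log\langle y\rangle-C$, so Jensen's
  inequality on $[1,2]$ gives $Z\geq A/B$ with $B$ independent of $\rho$.
  Thus $\mathcal T$ sends every admissible density into the convex set
  $\mathcal K$ of admissible densities bounded by $Bh$. This set is compact
  and metrizable for weak-$*$ convergence of $\rho/h$ in $L^\infty$. Such
  convergence implies pointwise convergence of $U_\rho$, so $\mathcal T$ is
  continuous on $\mathcal K$ by dominated convergence. The
  Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

\section{The double well with a negative shift}
\label{sec:well}

To prove Proposition~\ref{prop:well}, it suffices to find an admissible
solution of \eqref{eq:mf} which is not even. Indeed, it and its mirror image
have Gaussian tails, hence different moments, and both yield positive
solutions of \eqref{eq:freud} by Propositions~\ref{prop:loop}
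and~\ref{prop:sufficient}.

Let $\sigma=-2c\in(0,1)$, fix $s\in(1,1/\sigma)$, and assume $R\geq1$. Put
$\delta(x)=\big||x|-R\big|$, so that $V\geq\delta^2$ everywhere and
$V\leq9$ on $[R,R+1]$. For $B\geq e$, let $\mathcal K$ be the set of
probability densities such that
\[
  \|e^{\delta}\rho\|_s\leq B,\qquad\int_{-\infty}^0\rho\leq\frac14 .
\]
It contains the uniform density on $[R,R+1]$. It is convex, and it is
compact and metrizable for the weak topology of the weighted $L^s$ space.
The bound \eqref{eq:logbound} is uniform on $\mathcal K$, so $\mathcal T$ is
continuous there as before. We only need to choose $B$ and $R$ so that
$\mathcal T\mathcal K\subset\mathcal K$.

Let $\rho\in\mathcal K$. Bounding $Z$ from below by the contribution of
$[R,R+1]$, we get
\[
  \mathcal T\rho(x)\leq e^{9-\delta(x)^2}
  \exp\Big(\sigma\int\log q(x,y)\,\rho(y)\,dy\Big),\qquad
  q(x,y):=\frac{1+|y-R|}{|x-y|}.
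\]
Set $\kappa(x,y)=(1+\delta(x))(1+|x-y|^{-1})$. The triangle inequality gives
\[
  q\leq
  \begin{cases}
    \kappa&\text{if }x\geq0,\\
    R^{-1}(1+\delta(y))^2\,\kappa&\text{if }x<0\leq y,\\
    3R\,(1+\delta(y))\,\kappa&\text{if }x<0\text{ and }y<0,
  \end{cases}
\]
where in the second case we used $2R\leq|x-y|+\delta(x)+\delta(y)$. Let
\[
  K(x)=e^{9-\delta(x)^2}\int\kappa(x,y)^\sigma\rho(y)\,dy .
\]
The integral $\int\delta\rho$ is bounded in terms of $B$, uniformly in $R$,
and $\rho$ puts mass at least $3/4$ on $y\geq0$. By Jensen's inequality,
\[
  \mathcal T\rho\leq K\ \text{ on }[0,\infty),\qquad
  \mathcal T\rho\leq C_BR^{-\sigma/2}K\ \text{ on }(-\infty,0),
\]
with $C_B$ independent of $R$ and $\rho$. Since $\sigma s<1$, Minkowski's
inequality bounds $\|e^\delta K\|_s$ and $\|K\|_1$ by a constant $C_0$
independent of $B$, $R$ and $\rho$. Take $B=\max(e,C_0)$, and then $R$ so
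large that $C_BR^{-\sigma/2}\leq\min(1,1/(4C_0))$. Then $\mathcal T$
preserves $\mathcal K$ and has a fixed point there, which is not even. This
proves Proposition~\ref{prop:well}.

\section{Application to the string equations of constellations}
\label{sec:const}

We turn to Theorem~\ref{thm:const}, where multicontinued fractions replace
ordinary ones. For $0\leq r\leq p-1$, let $F_n^{(r)}=X^{np+r}_{r,0}$. As
$F_n^{(p-1)}=F_{n+1}^{(0)}$, we may list these quantities in a single
sequence $M_{n(p-1)+r}:=F_n^{(r)}$. We need three facts.
\begin{itemize}
\item[(a)] The difference $M_k-v_1\cdots v_k$ is a polynomial in
  $v_1,\ldots,v_{k-1}$, since only the highest path reaches height $k$. So
  the $M_k$ determine a positive sequence $(v_i)$.
\item[(b)] For $0\leq m\leq p-1$ and $n\geq0$, we have the identity of
  \citet[Theorem~3]{AlbenqueBouttier}
  \[
    \det_{0\leq i,j\leq n}M_{m+i+j(p-1)}=\prod_{i=0}^n\prod_{j=1}^{ip+m}v_j .
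  \]
\item[(c)] If all $v_i$ are positive, each $(F_n^{(r)})_{n\geq0}$ is the
  moment sequence of a measure on $[0,\infty)$, see \citet{PSZ}. Indeed the
  points $(-r-ip,r)$ and $(jp,0)$ lie in order on the lower boundary of the
  planar graph carrying the paths. By the Lindstr\"om--Gessel--Viennot
  lemma, all minors of $(F_{i+j}^{(r)})$ are nonnegative.
\end{itemize}

\begin{prop}\label{prop:linear}
  A positive sequence $(v_i)$ satisfies \eqref{eq:const} if and only if
  \begin{equation}
    \label{eq:linear}
    F_n^{(r+1)}=(np+z_{r+1})F_n^{(r)}-\sum_{k=1}^Dg_kF_{n+k}^{(r)}
    \qquad(n\geq0,\ 0\leq r\leq p-2).
  \end{equation}
\end{prop}

\begin{proof}
  Put $v_0=0$, and define polynomials by $Q_i=0$ for $i<0$, $Q_0=1$ and
  \[
    xQ_i=v_{i+1}Q_{i+1}+Q_{i-p+1}.
  \]
  Then $Q_i$ has leading term $x^i/(v_1\cdots v_i)$, all its exponents are
  congruent to $i$ modulo $p$, and $x^kQ_i=\sum_jX^k_{j,i}Q_j$. Let
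  $\ell_j$ be the linear form extracting the coefficient of $Q_j$.

  Let $T$ be the operator $x^i\mapsto z_ix^{i-1}$, let $W$ be
  multiplication by $\sum_kg_kx^{kp-1}$, and set $Y=T-W$. As $z_{i+1}-z_i$
  is $p$-periodic,
  \begin{equation}
    \label{eq:comm}
    [Y,x]\,Q_i=[T,x]\,Q_i=(z_{i+1}-z_i)\,Q_i .
  \end{equation}
  With $w_i=\ell_{i-1}(WQ_i)$, the system \eqref{eq:const} reads
  $v_i(1+w_i)=z_i$, that is, $\ell_{i-1}(YQ_i)=1$. Testing on monomials,
  \eqref{eq:linear} says that $\ell_r\circ Y=\ell_{r+1}$ for
  $0\leq r\leq p-2$.

  Assume \eqref{eq:const}. In the basis $(Q_i)$, write $W=W^-+W^+$, where
  $W^-$ lowers the index by at least $1$ and $W^+$ raises it by at least
  $p-1$. The operator $[W^-,x]=-[W^+,x]$ can neither raise nor lower the
  index. It is thus diagonal, with entries $v_{i+1}w_{i+1}-v_iw_i$. The
  shift $S:Q_i\mapsto Q_{i-1}$ satisfies $[S,x]Q_i=(v_{i+1}-v_i)Q_i$. By
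  \eqref{eq:comm}, the operator $T-S-W^-$ commutes with $x$. It kills $1$,
  so it is zero. Hence $Y=S-W^+$, which gives \eqref{eq:linear}.

  Conversely, assume \eqref{eq:linear}. We show by induction on $j$ that
  $\ell_j(YQ_i)=\delta_{i,j+1}$ for all $i>j$, which contains
  \eqref{eq:const}. This holds for $j\leq p-2$. We have
  $\ell_j\circ x=v_j\ell_{j-1}+\ell_{j+p-1}$. So, for $i>j+p-1$, the
  induction hypothesis and \eqref{eq:comm} give
  \[
    \ell_{j+p-1}(YQ_i)=\ell_j(xYQ_i)=\ell_j(YxQ_i)
    =\ell_j(YQ_{i-p+1})=\delta_{i,j+p}.\qedhere
  \]
\end{proof}

From now on let $G(\xi)=\sum_kg_k\xi^k$, $E(\xi)=\sum_kg_k\xi^k/(kp)$ and
$\theta=\xi\,d/d\xi$, so that $p\theta E=G$.

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:const}]
  Given a positive solution, choose measures $\mu_0,\ldots,\mu_{p-2}$ as in
  (c), and put $\mu_{p-1}=\xi\mu_0$. On $[0,\infty)$ we have
  $G(\xi)\geq\varepsilon\xi-C$ for some $\varepsilon>0$. Since the left
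  side of \eqref{eq:linear} is nonnegative,
  $\varepsilon F_{n+1}^{(r)}\leq(np+z_{r+1}+C)F_n^{(r)}$. Each $\mu_r$
  therefore has a finite exponential moment. By \eqref{eq:linear}, the
  identity
  \[
    \int f\,d\mu_{r+1}=\int(p\theta f+z_{r+1}f-Gf)\,d\mu_r
  \]
  holds for polynomials. It extends to $f=e^{it\xi}$ by analyticity in $t$,
  and then to $C_c^\infty(\reals)$ by Fourier inversion. For the measures
  $\nu_r=e^E\mu_r$ it becomes
  \begin{equation}
    \label{eq:nu}
    \int f\,d\nu_{r+1}=\int(p\theta f+z_{r+1}f)\,d\nu_r,\qquad
    \nu_{p-1}=\xi\nu_0 ,
  \end{equation}
  in which the $g_k$ no longer appear.

  Fix $\chi\in C_c^\infty(\reals)$ with $0\leq\chi\leq1$ and $\chi=1$ near
  $0$. Taking $f=\chi(\xi/\eta)$ with $\eta\to0$ gives
  $\nu_{r+1}(\{0\})=z_{r+1}\nu_r(\{0\})$. As $\nu_{p-1}(\{0\})=0$, there
  are no atoms at $0$. On $(0,\infty)$, \eqref{eq:nu} is a regular linear
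  differential system. Thus $d\nu_r=\phi_r\,d\xi/\xi$ with $\phi_r\geq0$
  smooth, and
  \begin{equation}
    \label{eq:phi}
    \phi_{r+1}=(z_{r+1}-p\theta)\phi_r,\qquad\phi_{p-1}=\xi\phi_0 .
  \end{equation}
  In particular $\xi^{-z_1/p}\phi_0$ is nonincreasing, so
  $\int_1^\infty\xi^s\,d\nu_0<\infty$ for some real $s$.

  Now take $f=\xi^s\chi(\xi/N)(1-\chi(\xi/\eta))$ in \eqref{eq:nu}. Letting
  $N\to\infty$ shows that, if $\xi^s$ is integrable at infinity for
  $\nu_r$, then it is so for $\nu_{r+1}$. Going once around the cycle
  replaces $s$ by $s+1$. Hence $\mathcal M_r(s)=\int\xi^sd\nu_r$ is finite
  for all $s\geq0$. Letting also $\eta\to0$, we find
  \[
    \mathcal M_{r+1}(s)=(ps+z_{r+1})\mathcal M_r(s),\qquad
    \mathcal M_{p-1}(s)=\mathcal M_0(s+1).
  \]
  It follows that $\log\mathcal M_0-L$ is $1$-periodic, where
  \[
    L(s)=(p-1)s\log p+\sum_{r=1}^{p-1}\log\Gamma(s+z_r/p).
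  \]
  We conclude as in the Bohr--Mollerup theorem. The function
  $\log\mathcal M_0$ is convex and $L''\to0$ at infinity, so the periodic
  difference is convex, hence constant. This determines the $\mathcal M_r$,
  and thus the $\mu_r$, up to a common factor, which is fixed by
  $F_0^{(0)}=1$. By (a), the sequence $(v_i)$ is determined.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:const}]
  We use the weights that arise for products of Ginibre matrices
  \citep{KuijlaarsZhang}. Let $\omega_a(\xi)=\xi^ae^{-\xi/p}$ and
  $\alpha_r=z_r/p$, and let $*$ denote multiplicative convolution with
  respect to $d\xi/\xi$. Since
  $(z_r-p\theta)\omega_{\alpha_r}=\omega_{\alpha_r+1}$, the functions
  \[
    \phi_r=\omega_{\alpha_1+1}*\cdots*\omega_{\alpha_r+1}
    *\omega_{\alpha_{r+1}}*\cdots*\omega_{\alpha_{p-1}}\qquad(0\leq r\leq p-1)
  \]
  satisfy \eqref{eq:phi}. Extend them by $\phi_{k+p-1}=\xi\phi_k$, and set
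  \[
    \widetilde M_k=\frac1Z\int_0^\infty\phi_k\,e^{-E}\,\frac{d\xi}\xi,
  \]
  with $Z$ chosen so that $\widetilde M_0=1$. Integrating by parts, these
  numbers obey \eqref{eq:linear}. By Proposition~\ref{prop:linear}, it
  remains to find a positive sequence $(v_i)$ such that
  $M_k=\widetilde M_k$ for all $k$.

  We first check that the determinants in (b) are positive for
  $\widetilde M$. Each $\phi_{k+1}+p\theta\phi_k$ is a constant multiple of
  $\phi_k$. By row operations and Andr\'eief's identity, the determinant
  indexed by $(m,n)$ is therefore a positive multiple of
  \[
    \int_{0<\xi_0<\cdots<\xi_n}\det_{0\leq i,j\leq n}
    \big((-\theta)^i\phi_m(\xi_j)\big)\prod_{i<j}(\xi_j-\xi_i)
    \prod_je^{-E(\xi_j)}\frac{d\xi_j}{\xi_j}.
  \]
  If $\phi_m$ is replaced by a single $\omega_a$, the inner determinant is a
  positive multiple of a Vandermonde determinant. Its positivity is
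  preserved under convolution with another $\omega_a$, by Andr\'eief's
  identity again, because $\det(e^{-\xi_i/(p\eta_j)})>0$ for increasing
  positive $(\xi_i)$ and $(\eta_j)$. So the integral is positive.

  Suppose that $v_1,\ldots,v_{k-1}>0$ have been chosen with
  $M_j=\widetilde M_j$ for $j<k$. By (a), there is a real $v_k$ for which
  $M_k=\widetilde M_k$. Write $k=np+m$ with $0\leq m\leq p-1$. The
  corresponding determinant in (b) involves only $M_0,\ldots,M_k$, so it is
  positive. It also equals $v_k$ times a monomial in
  $v_1,\ldots,v_{k-1}$. Hence $v_k>0$, and the induction proves
  Theorem~\ref{thm:const}.
\end{proof}

We do not know whether Theorem~\ref{thm:const} remains true when a constant
$c>0$ is added to the right side of \eqref{eq:const}.

\end{document}
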